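\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\coker}{\operatorname{coker}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\title{A Short Proof of Interpolation with Bounded Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many general points of $\pp^r$ lie on some curve of degree $d$, genus $g$,
and general moduli? Larson proved that $n$ points do whenever
\[(r - 1) n \leq (r + 1)d - (r - 3)(g - 1) - 2r,\]
which is within three points of what a dimension count allows.
His proof rests on the interpolation theorem for nonspecial curves,
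and on separate results for canonical curves and for curves in $\pp^3$ and $\pp^4$.

We give a proof that uses no earlier interpolation theorem and treats all $r \geq 2$ at once.
A tangent cone argument reduces the problem to linear algebra with
rational sections of the normal bundle of one rational normal curve.
\end{abstract}

\section{Introduction}

The interpolation problem asks for the number of general points of $\pp^r$
through which a curve of given degree and genus can be drawn.
We study it for the following class of curves:

\begin{defi}
A \emph{Brill--Noether curve (BN-curve)} is a stable map to $\pp^r$ lying in the closure of
the locus of nondegenerate maps from curves of general moduli.
\end{defi}

\noindent
By Brill--Noether theory, the BN-curves of degree $d$ and genus $g$ form a single component
of $\overline{M}_g(\pp^r, d)$ when
\[\rho(d, g, r) := (r + 1)d - rg - r(r + 1) \geq 0,\]
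and there are none otherwise. This component has dimension
\[\chi := (r + 1)d - (r - 3)(g - 1).\]
Each point costs $r - 1$ parameters, so passing through $n$ general points requires
$(r - 1)n \leq \chi$. The converse can fail: For canonical space curves the inequality permits
$12$ points, while the quadric containing the curve permits only $9$.
Larson showed that the failure is never worse than this,
and used the result in his proof of the Maximal Rank Conjecture.
Our purpose is to give a short proof of his theorem:

\begin{thm}[Larson \cite{ibe}] \label{main}
Suppose that $\rho(d, g, r) \geq 0$ and
\[(r - 1) n \leq (r + 1)d - (r - 3)(g - 1) - 2r.\]
Then $n$ general points of $\pp^r$ lie on a BN-curve of degree $d$ and genus $g$.
The same conclusion holds if $n \leq \frac{\chi}{r - 1} - 3$.
\end{thm}

The proof in \cite{ibe} breaks the curve into two nonspecial curves, and applies to each
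the interpolation theorem of Atanasov, Larson, and Yang \cite{aly}, which is the subject of a memoir.
It also needs the gluing theorems of \cite{rbn}, the results of \cite{vogt} and \cite{p4}
for $r = 3$ and $r = 4$, and work of Stevens \cite{can} for one case with $r = 5$.
Larson and Vogt \cite{lv} have since shown that the term $-2r$ can be dropped for all but four triples $(d, g, r)$.
Both \cite{aly} and \cite{lv} proceed by long inductions on $d$, $g$, and $r$,
through a large class of modified normal bundles.
We use none of these results. (We do not recover the sharp bound of \cite{lv},
and we do not consider the further results of \cite{ibe} on hyperplane sections.)

What we do use is the classical splitting of the bundles on a line $L$
and on a rational normal curve $C$, with degrees taken on $\pp^1$:
\begin{align*}
N_L &\simeq \oo(1)^{r - 1}, & T_{\pp^r}|_L &\simeq \oo(2) \oplus \oo(1)^{r - 1}, \\
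N_C &\simeq \oo(r + 2)^{r - 1}, & T_{\pp^r}|_C &\simeq \oo(r + 1)^r.
\end{align*}
We also use three standard facts about an unramified map $f \colon X \to \pp^r$
from a nodal curve and its normal bundle $N_f$
(see Section~2 of \cite{ghs} and Corollary~3.2 of \cite{hh}):
\begin{itemize}
\item[(A)] First-order deformations of $f$, with varying source, are given by $H^0(N_f)$.
\item[(B)] If $H^1(f^* T_{\pp^r}) = 0$, the map from the stack of stable maps to the stack of nodal curves
is smooth at $[f]$. So $[f]$ is a smooth point, and is a BN-curve if it is nondegenerate.
\item[(C)] If $Y \subset X$ is a smooth component, then $N_f|_Y$ is obtained from $N_{f|_Y}$ by
allowing a simple pole at each node, in the direction of the other branch.
\end{itemize}

The idea of the proof is to fix a rational normal curve $C$ and $n$ marked points,
and to attach to $C$ lines and rational normal curves \emph{that are still free to move}.
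All the resulting curves lie in one fiber of the evaluation map to $(\pp^r)^n$.
The differential of this map need not be surjective at any one of them.
But the images of all these differentials lie in the tangent cone to the image of the evaluation map,
so it is enough that their union be dense.
As in Terracini's lemma \cite{ter}, this follows if a sum of explicit vector spaces,
one for each attached curve, is large enough.
We bound the loss in this sum by showing that each term causing a loss
raises the rank of a certain proper subbundle of $N_C$, which can happen at most $r - 2$ times.

Several ingredients have precedents. Building BN-curves by attaching rational curves
goes back to Sernesi \cite{ser}, and is combined with (B) in \cite{rbn}.
Placing marked points on the attached curves, and studying interpolation for a space of sections,
follow \cite{aly}. The specialization in Lemma~\ref{lm:r} adapts those used in \cite{lv}
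for $(r + 1)$-secant curves of degree $r - 1$. Lemma~\ref{lm:drop} is modeled on
the stationarity arguments for secant varieties of \AA dlandsvik \cite{ad}
and of Blomenhofer and Casarotti \cite{bc}.

\paragraph{Note:} As in \cite{ibe}, the ground field is algebraically closed of characteristic zero.
Every BN-curve in $\pp^1$ is surjective, so we assume $r \geq 2$.

\section{Rational Sections of the Normal Bundle}

Write $\pp^r = \pp V$, let $C$ be the rational normal curve parameterized by
$v(y) = (1, y, \ldots, y^r)$, and put $N = N_C$.
Over $\aff^1 \subset C$, the Euler sequence identifies $N|_y$ with $V / \langle v(y), v'(y) \rangle$.
For $w \in V$ and $p \in \aff^1$, the expression $w / (y - p)$ thus defines a rational section of $N$,
which is regular on $C \smallsetminus \{p\}$.

The letter $W$ will always denote a finite-dimensional space of rational sections of $N$ containing $H^0(N)$.
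Take general points $y_1, y_2, \ldots \in C$, put $D_i = y_1 + \cdots + y_i$, and define
\[\delta_i(W) = \dim \coker(W \to N|_{D_i}) \quad \text{and} \quad b_i(W) = \delta_i(W) - \delta_{i - 1}(W).\]
The subspace $W(-D_i)$ of sections vanishing on $D_i$ then satisfies
\begin{equation} \label{rr}
\dim W(-D_i) = \dim W - (r - 1) i + \delta_i(W).
\end{equation}
Let $S_i(W) \subseteq N$ be the subbundle generically spanned by $W(-D_{i - 1})$.
Since $y_i$ is general, $b_i(W) = r - 1 - \rk S_i(W)$. Hence
\begin{equation} \label{convex}
0 \leq b_1(W) \leq b_2(W) \leq \cdots \leq r - 1.
\end{equation}
In particular, $\delta_i(W) > 0$ if and only if $b_i(W) > 0$.
Also, enlarging $W$ cannot increase $\delta_i$ or $b_i$.
We will enlarge $W$ by spaces of the following kind:

\begin{defi}
An irreducible family of spaces $T$ of rational sections of $N$ is \emph{free} if,
given any subbundle $S \neq N$ and any finite set $\Sigma \subset C$,
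the following holds for general $T$: Every nonzero element of $T$ has a pole at some point $p \notin \Sigma$,
with leading coefficient not in $S|_p$.
\end{defi}

For general $T$ in a free family, we have $W \cap T = 0$ (take for $\Sigma$ the poles of $W$).
Put $W' = W + T$, and define the \emph{loss} at level $i$ to be
\begin{equation} \label{loss}
\epsilon_i := \dim W'(-D_i) - \dim W(-D_i) = \dim T - \big(\delta_i(W) - \delta_i(W')\big).
\end{equation}
These numbers are constant on a dense open subset of the irreducible variety of pairs $(T, D_i)$,
so we may choose $D_i$ either before or after $T$.
The key lemma is the following:

\begin{lm} \label{lm:drop}
If $\delta_i(W) > 0$ and $\epsilon_i > 0$, then $b_i(W') < b_i(W)$ and $\epsilon_{i - 1} > \epsilon_i$.
\end{lm}
\begin{proof}
By \eqref{loss}, we have $\epsilon_{i - 1} - \epsilon_i = b_i(W) - b_i(W') \geq 0$.
Suppose this number is zero. Then $S_i(W')$ equals $S := S_i(W)$, so every element of $W'(-D_{i - 1})$
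is a rational section of $S$. Now $S \neq N$ because $\delta_i(W) > 0$, and $S$ does not depend on $T$.
By freeness, with $\Sigma$ the set of poles of $W$,
no element of $W' \smallsetminus W$ is a rational section of $S$.
Thus $\epsilon_{i - 1} = 0$, contradicting $\epsilon_i > 0$.
\end{proof}

It is convenient to have a dual description. Let $U_i(W) \subseteq (N|_{D_i})^\vee$ be the annihilator of $W$.
It has dimension $\delta_i(W)$, and $\delta_i(W) - \delta_i(W')$ is the number of independent conditions
that $T$ imposes on it. An element $\xi \in U_i(W)$ is a tuple of covectors $\xi_1, \ldots, \xi_i \in V^\vee$. Put
\[\Phi_\xi(p) = \sum_{j = 1}^i \frac{\xi_j}{y_j - p} \in V^\vee
\quad \text{and} \quad
F_\xi(p, q) = \Phi_\xi(p)\big(v(q)\big) = \left\langle \xi, \frac{v(q)}{y - p} \right\rangle.\]
Since the vectors $v(q)$ span $V$, the rational function $F_\xi$ is nonzero whenever $\xi \neq 0$.

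\begin{lm} \label{lm:pair}
Suppose that, for general $(p, q)$, the functionals $\xi \mapsto F_\xi(p, q)$ and $\xi \mapsto F_\xi(q, p)$
on $U_i(W)$ are dependent. Then for general $o \in C$, the map $\xi \mapsto F_\xi(\,\cdot\,, o)$ is injective on $U_i(W)$.
\end{lm}
\begin{proof}
We may assume $U_i(W) \neq 0$. The spaces $T = \langle v(q) / (y - p),\ v(p) / (y - q) \rangle$ form a free family,
for which $\epsilon_i \geq 1$ by hypothesis. Lemma~\ref{lm:drop} gives $\epsilon_{i - 1} = 2$.
So $T$ imposes no conditions on $U_{i - 1}(W)$, which forces $U_{i - 1}(W) = 0$.
Therefore $\xi \mapsto \xi_i$ is injective on $U_i(W)$.
This map is the value at $p = y_i$ of $\xi \mapsto (y_i - p) \Phi_\xi(p)$,
so $\xi \mapsto \Phi_\xi(o)$ is injective for general $o$.

The two functionals in the statement are nonzero and dependent, so they have the same kernel.
Hence $F_\xi(\,\cdot\,, o) = 0$ implies $F_\xi(o, \,\cdot\,) = 0$.
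This means $\Phi_\xi(o) = 0$, and so $\xi = 0$.
\end{proof}

\section{Secant Curves}

We now describe the curves to be attached to $C$, and associate a free family to each.

\begin{defi}
A \emph{secant} is a curve $R \subset \pp^r$, with a set $\Gamma = \{p_1, p_2, \ldots\} \subseteq R \cap C$
of attaching points and a set $Z \subset R \smallsetminus \Gamma$ of marked points, of one of three types:
\begin{enumerate}
\item a line, with $\#\Gamma = 1$ and $\#Z = 1$;
\item a line, with $\#\Gamma = 2$ and $\#Z = 0$;
\item a rational normal curve, with $\#\Gamma = r + 2$ and $\#Z = 2$.
\end{enumerate}
\end{defi}

We choose vectors $w_j \in V$ so that $v(p_j)$ and $w_j$ span the tangent line to $R$ at $p_j$.
In type~1, let $w_1$ represent the marked point. In type~2, let $w_1 = v(p_2)$ and $w_2 = v(p_1)$.

In type~3, the only linear relation among the $v(p_j)$ is $\sum c_j v(p_j) = 0$,
where $c_j = \prod_{l \neq j} (p_j - p_l)^{-1}$.
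Given distinct scalars $t_1, \ldots, t_{r + 2}$, partial fractions show that there is
exactly one parameterized rational normal curve sending each $t_j$ to $[v(p_j)]$, namely
\begin{equation} \label{rnc}
t \mapsto \bigg[\sum_j \frac{c_j v(p_j)}{t - t_j}\bigg]; \quad \text{we take} \quad
w_j = \sum_{l \neq j} \frac{c_l v(p_l)}{t_j - t_l}.
\end{equation}
(To make $w_j$ a function of $(R, \Gamma)$, fix three of the $t_j$.
Another parameterization only rescales the class of $w_j$ in $N|_{p_j}$.)
In particular, the secants of each type form an irreducible family.

\begin{lm} \label{lm:r}
Fix a subbundle $S \neq N$ and a space $W$, and let $R$ be a general secant.
Then $w_j \notin S|_{p_j}$ for every $j$. If $R$ has type~3, the sections $w_j / (y - p_j)$
impose at least $\min(r, \delta_i(W))$ conditions on $U_i(W)$.
\end{lm}
\begin{proof}
The first claim is clear for lines, so let $R$ have type~3. Both claims are open conditions on
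the points $p_j$ and $[w_j]$, so we may specialize. Fix an integer $k$ with $0 \leq 2k \leq r$,
and general points $p_1, \ldots, p_r, o$. Set
\[p_{r + 1} = o, \quad p_{r + 2} = o + \eta, \quad \text{and} \quad t_{2l} = t_{2l - 1} + \eta^2 \quad \text{for $1 \leq l \leq k$},\]
keep the other $t_j$ fixed and distinct, and let $\eta \to 0$.
Then $c_1, \ldots, c_r$ have finite nonzero limits, while $\eta c_{r + 2}$ and $-\eta c_{r + 1}$
have a common limit $\kappa \neq 0$. By \eqref{rnc}, for $l \leq k$
the vectors $\eta^2 w_{2l - 1}$ and $\eta^2 w_{2l}$ tend to nonzero multiples of $v(p_{2l})$ and $v(p_{2l - 1})$
respectively. For $2k < j \leq r$,
\[\eta w_j \to \kappa \left(\frac{1}{t_j - t_{r + 2}} - \frac{1}{t_j - t_{r + 1}}\right) v(o) \neq 0.\]
Up to scale, the first $r$ of our sections therefore specialize to
\begin{equation} \label{limit}
\frac{v(p_{2l})}{y - p_{2l - 1}}, \ \frac{v(p_{2l - 1})}{y - p_{2l}} \quad (1 \leq l \leq k)
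\qquad \text{and} \qquad \frac{v(o)}{y - p_j} \quad (2k < j \leq r).
\end{equation}
Taking $k = 0$ proves the first claim for $j = 1$, and so by symmetry for all $j$.

For the second claim, take the largest $k \leq r/2$ for which the $k$ pairs in \eqref{limit}
impose $2k$ independent conditions on $U_i(W)$. They cut out the subspace $U = U_i(W')$,
where $W'$ is spanned by $W$ and these pairs.
It remains to see that the functionals $\xi \mapsto F_\xi(p_j, o)$, for $2k < j \leq r$, impose
$\min(r - 2k, \dim U)$ conditions on $U$. If $r - 2k \leq 1$, this holds because $F_\xi \neq 0$ for $\xi \neq 0$.
Otherwise, Lemma~\ref{lm:pair} applies to $W'$ by the maximality of $k$.
It embeds $U$ as a space of rational functions in one variable,
and our functionals are the evaluations at general points.
\end{proof}

A general secant is thus not tangent to $C$ along $\Gamma$, so
$f \colon C \cup_\Gamma R \to \pp^r$ is unramified. Put $K_R = N_f|_R(-\Gamma - Z)$.
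By (C), this is the sheaf of sections of $N_R$ that vanish on $Z$ and point along $C$ at each point of $\Gamma$.
It contains $N_R(-\Gamma - Z)$ with colength $\#\Gamma$, and
\begin{equation} \label{rigid}
N_R(-\Gamma - Z) \simeq \begin{cases}
\oo(-1)^{r - 1} & \text{in types 1 and 2;} \\
\oo(-2)^{r - 1} & \text{in type 3.}
\end{cases}
\end{equation}
So $\chi(K_R) = 1, 2, 3$ in types 1, 2, 3 respectively.

\begin{lm} \label{lm:K}
A general secant satisfies $H^1(K_R) = 0$.
\end{lm}
\begin{proof}
For lines this follows from \eqref{rigid}. In type~3, we must show that $N_f|_R$ has no $H^1$
after twisting down by $r + 4$ points. The projective transformation carrying the parameterized curve $R$ to $C$
carries $C$ to the curve \eqref{rnc} with the $p_j$ and $t_j$ interchanged.
So it is equivalent to show $H^1(N_f|_C(-D_{r + 4})) = 0$.
By (C), the space $H^0(N_f|_C)$ contains $H^0(N)$ and the sections $w_j / (y - p_j)$.
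Since $\delta_{r + 4}(H^0(N)) = r - 1$, Lemma~\ref{lm:r} shows that it surjects onto $N|_{D_{r + 4}}$.
As $H^1(N_f|_C) = 0$, the vanishing follows.
\end{proof}

For a general secant $R$, let $B_R$ be a neighborhood of $R$ in the family of secants of the same type
with the same marked points $Z \subset \pp^r$. Lines, respectively rational normal curves, form a smooth variety
with tangent space $H^0(N_R)$ at $R$. \'Etale locally, $B_R$ is cut out in it by equations
whose differential is $H^0(N_R) \to N_R / K_R$, and this map is surjective by Lemma~\ref{lm:K}.
So $B_R$ is smooth at $R$, with tangent space $H^0(K_R)$.

For $\theta \in B_R$ and $\alpha \in \aff^{\#\Gamma}$, consider the rational section
\[\sigma_R(\theta, \alpha) = \sum_j \alpha_j \frac{w_j(\theta)}{y - p_j(\theta)}.\]
Define $T_R$ to be the image of the differential of $\sigma_R$ at $(R, \alpha)$, for general $\alpha$.

\begin{lm} \label{lm:T}
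The spaces $T_R$ of each type form a free family, and $\dim T_R = 2, 4, r + 5$ in types 1, 2, 3 respectively.
If $R$ is general and $\delta_i(W + T_R) > 0$, then the loss satisfies $\epsilon_i \leq 2$ in types 1 and 2,
and $\epsilon_i \leq 5$ in type~3.
\end{lm}
\begin{proof}
Differentiate $\sigma_R$ along a nonzero tangent vector $(\dot\theta, \dot\alpha)$.
If $\dot\theta \neq 0$, then some $\dot p_j \neq 0$, because $H^0(N_R(-\Gamma - Z)) = 0$ by \eqref{rigid}.
The derivative then has a double pole at $p_j$ with leading coefficient $\alpha_j \dot p_j w_j$.
If $\dot\theta = 0$, it has a simple pole at some $p_j$ with leading coefficient $\dot\alpha_j w_j$.
In either case the coefficient is a nonzero multiple of $w_j$, and $p_j$ is a general point of $C$.
So the family is free by Lemma~\ref{lm:r}, and $\dim T_R = h^0(K_R) + \#\Gamma$, as claimed.

The bound on $\epsilon_i$ is automatic in type~1. In type~2, the image of $\sigma_R$ in $U_i(W)^\vee$ is an irreducible cone.
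It spans $U_i(W)^\vee$, since $F_\xi \neq 0$ for $\xi \neq 0$, so its dimension is at least $\min(2, \delta_i(W))$.
By generic smoothness, $T_R$ imposes at least this many conditions on $U_i(W)$.
In type~3, the space $T_R$ contains the sections $w_j / (y - p_j)$,
so it imposes at least $\min(r, \delta_i(W))$ conditions by Lemma~\ref{lm:r}.
As $\delta_i(W + T_R) > 0$, these minima are $2$ and $r$ respectively. Now apply \eqref{loss}.
\end{proof}

\section{Proof of Theorem~\ref{main}}

In this section, $R_1, \ldots, R_h$ are general secants, and $Z$ is the set of all their marked points.
Gluing each $R_j$ to $C$ at its attaching points, and nowhere else, gives a nodal curve $X$ and an
unramified stable map $f \colon X \to \pp^r$. We put
\[W = H^0(N) \oplus T_{R_1} \oplus \cdots \oplus T_{R_h}.\]

\begin{lm} \label{lm:cone}
If $\delta_m(W) = 0$, then $n = m + \#Z$ general points lie on a BN-curve of the same degree and genus as $f$.
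\end{lm}
\begin{proof}
Each $\theta \in B := \prod_j B_{R_j}$ gives a stable map $f_\theta$, which we mark at $D_m \cup Z$.
The image $P \in (\pp^r)^n$ of the marked points does not depend on $\theta$.
Shrinking $B$, we may assume that every $f_\theta$ is unramified,
and that all of its secants satisfy $H^1(K_R) = 0$.

A secant of any type satisfies $H^1(T_{\pp^r}|_R(-\Gamma)) = 0$, and $H^1(T_{\pp^r}|_C) = 0$.
Hence $H^1(f_\theta^* T_{\pp^r}) = 0$. By (B), each $f_\theta$ is a BN-curve,
and a smooth point of the stack $\overline{M}_{g, n}(\pp^r, d)$.
Let $I \subseteq (\pp^r)^n$ be the image of the marked BN-curves under the evaluation map $\operatorname{ev}$; it is closed.
Every tangent vector at $f_\theta$ is tangent to a formal arc of marked BN-curves,
whose image is an arc in $I$ through $P$.
So the tangent cone to $I$ at $P$ contains the image of $d\operatorname{ev}_{f_\theta}$ for every $\theta$.
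This cone has dimension at most $\dim I$, so it suffices to show that the union of these images is dense in $T_P (\pp^r)^n$.

Let $\pi \colon T_P (\pp^r)^n \to N|_{D_m}$ be the projection. The exact sequence
\[0 \to \bigoplus_R K_R \to N_{f_\theta} \to N_{f_\theta}|_C \oplus N_{f_\theta}|_Z \to 0,\]
where $R$ runs over the secants of $f_\theta$, remains exact on global sections.
Moreover, the marked points can slide along the curve. By (A), the image of $d\operatorname{ev}_{f_\theta}$ is therefore
the preimage under $\pi$ of the image of $H^0(N_{f_\theta}|_C) \to N|_{D_m}$.
By (C), this last image contains
\[\Big(\tau + \sum_j \sigma_{R_j}(\theta_j, \alpha^{(j)})\Big)\Big|_{D_m}\]
for all $\tau \in H^0(N)$ and all $\alpha^{(1)}, \ldots, \alpha^{(h)}$.
Regard this expression as a morphism in the variables $(\tau, \theta, \alpha)$.
At the point used to define $W$, its differential has image $W|_{D_m} = N|_{D_m}$.
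So the morphism is dominant, which gives the required density.
\end{proof}

It remains to add up the losses.

\begin{lm} \label{lm:total}
If $\delta_m(W) > 0$, then $\dim W(-D_m) \leq 2r$. If in addition $r = 2$, then $W(-D_m) = 0$.
\end{lm}
\begin{proof}
Number the secants so that those of type~3 are $R_1, \ldots, R_s$, and put
$W_j = H^0(N) + \sum_{l > j} T_{R_l}$. Thus $W_0 = W$ and $W_{j - 1} = W_j + T_{R_j}$,
and $\delta_m(W_j) > 0$ for all $j$. Define
\begin{align*}
e_j &= \dim W_{j - 1}(-D_m) - \dim W_j(-D_m), \\
\beta_j &= b_m(W_j) - b_m(W_{j - 1}), \\
\ell_j &= \#\{i \leq m : \delta_i(W_{j - 1}) > 0\}.
\end{align*}
Since $W_h = H^0(N)$ and $\delta_m(W_h) > 0$, we have $m \geq r + 4$, so $W_h(-D_{m - 1}) = 0$. Therefore
\[\sum e_j = \dim W(-D_m) \quad \text{and} \quad \sum \beta_j = r - 1 - b_m(W) \leq r - 2.\]
By Lemma~\ref{lm:drop}, if $e_j > 0$ then $\beta_j \geq 1$. This settles the case $r = 2$.

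We next claim that
\begin{equation} \label{levels}
e_j \leq \max(0, 6 - \ell_j) \quad \text{and} \quad \ell_{j + 1} > \ell_j \quad \text{for $j \leq s$}.
\end{equation}
Let $\epsilon_0, \epsilon_1, \ldots$ be the losses on adding $T_{R_j}$ to $W_j$, so that $\epsilon_m = e_j$.
Let $i = m + 1 - \ell_j$ be the first level with $\delta_i(W_{j - 1}) > 0$.
Lemma~\ref{lm:T} gives $\epsilon_i \leq 5$. If $e_j > 0$, then Lemma~\ref{lm:drop} gives
$\epsilon_m < \epsilon_{m - 1} < \cdots < \epsilon_i$, which proves the first inequality.
Also $\delta_i(W_j) \geq \delta_i(W_{j - 1}) + r > r - 1$ by \eqref{loss}, so $\delta_{i - 1}(W_j) > 0$ by \eqref{convex}.
This proves the second.

Put $x_j = \max(0, e_j - 2\beta_j)$, and $x_j = 0$ for $j > h$. If $R_j$ is a line, then $x_j = 0$, because $e_j \leq 2$.
If $j \leq s$, then \eqref{levels} gives $x_j \leq \max(0, 4 - \ell_j)$ and $\ell_j \geq j$. Hence
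\[\dim W(-D_m) \leq 2\big(r - 1 - b_m(W)\big) + x_1 + x_2 + x_3, \quad \text{with} \quad x_1 \leq 3, \ x_2 \leq 2, \ x_3 \leq 1.\]
This is at most $2r$ unless $b_m(W) = 1$ and $x_1 + x_2 + x_3 \geq 5$.

In that case $x_1 \geq 2$ and $x_2 \geq 1$, so $s \geq 2$ and $\beta_1 = 1$ and $\beta_2 \geq 1$.
Thus $b_m(W_1) = 2$, and $r - 1 \geq b_m(W_2) \geq 3$. By \eqref{convex} and \eqref{loss},
\[2\ell_2 \geq \delta_m(W_1) \geq \delta_m(W) + r \geq 5.\]
So $\ell_2 \geq 3$ and $\ell_3 \geq 4$. This gives $x_1 + x_2 + x_3 \leq 3 + 1 + 0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Define integers $a_1, a_2, a_3$ by
\[g = a_2 + (r + 1) a_3 \quad \text{with $0 \leq a_2 \leq r$}, \qquad \text{and} \qquad d = r + a_1 + a_2 + r a_3.\]
Then $\rho(d, g, r) = (r + 1) a_1 + a_2$, so $a_1 \geq 0$.
Attach $a_i$ general secants of type $i$, for $i = 1, 2, 3$.
The resulting map $f$ has degree $d$ and genus $g$. We have $\#Z = a_1 + 2a_3$, and
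\[\dim W = (r - 1)(r + 3) + 2a_1 + 4a_2 + (r + 5) a_3 = \chi - (r - 1) \cdot \#Z.\]
If $n \leq \#Z$, apply Lemma~\ref{lm:cone} with $m = 0$. Otherwise put $m = n - \#Z$. By \eqref{rr},
\[\dim W(-D_m) = \chi - (r - 1) n + \delta_m(W).\]
If $\chi - (r - 1)n \geq 2r$, then Lemma~\ref{lm:total} forces $\delta_m(W) = 0$,
and Lemma~\ref{lm:cone} provides the curve.

Finally, $n \leq \frac{\chi}{r - 1} - 3$ gives $\chi - (r - 1)n \geq 3(r - 1)$, which is at least $2r$ when $r \geq 3$.
When $r = 2$, the second part of Lemma~\ref{lm:total} forces $\delta_m(W) = 0$ as soon as $\chi - n \geq 0$.
\end{proof}

\begin{rem}
If $g \geq 2r + 2$, the same proof allows $2r$ to be replaced by $\min(2r, 15)$.
Indeed, then $s \geq 2$, so $\ell_j \geq 3$ for every line $R_j$.
The argument for \eqref{levels} gives $e_j \leq \max(0, 3 - \ell_j) = 0$ for these,
and the remaining losses total at most $5 + 4 + 3 + 2 + 1$.
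\end{rem}

\end{document}
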